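\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}

\title{\bf On Three-Form Couplings of Calabi-Yau Fourfolds\\ at Large Complex Structure Points without a Mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The three-form scalars of a Calabi-Yau fourfold compactification couple to the complex structure moduli through a holomorphic matrix $f_{lm}$. Greiner and Grimm used mirror symmetry to show that $f_{lm}$ grows linearly at large complex structure, with a slope of full rank. We prove that there are large complex structure points at which this law fails, and we find what replaces it. For a class of toric hypersurfaces we construct such points, compute the rank of the slope, and show that the part of $f_{lm}$ which stays finite is the period matrix of an abelian variety with complex multiplication. For a smooth fourfold with $h^{3,1}=3$ and $h^{2,1}=4$ we give $f_{lm}$ exactly, together with a large complex structure point at which it tends to $e^{i\pi/6}\delta_{lm}$. The limit at this point is not of Hodge-Tate type, and no Calabi-Yau manifold or orbifold is mirror to it. Neither property requires any assumption about mirror symmetry.
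\end{abstract}

\tableofcontents

\section{Introduction}

Most explicit computations of string effective actions start at a large complex structure point of the compactification space. Such a point is recognized from the monodromy of the middle cohomology, which has to be maximally unipotent \cite{Morrison}. One then expects it to be the large volume point of a mirror geometry, whose intersection numbers give the leading couplings. On a Calabi-Yau threefold the middle cohomology is the only one whose Hodge structure varies. A Calabi-Yau fourfold $Y_4$ can also carry three-forms. These give massless scalars in Type IIA string theory and M-theory \cite{HLM,HL}, and the definition of a large complex structure point does not refer to them.

The dependence of the three-forms on the complex structure is described by a holomorphic matrix $f_{lm}$ \cite{Grimm}. Greiner and Grimm \cite{GG} determined it at large complex structure for a mirror pair $(Y_4,\hat Y_4)$ and found
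\begin{equation}\label{GGlaw}
f_{lm}=-i z^K \hat C_{Kl}{}^{m}\ .
\end{equation}
Here $z^K$ are the complex structure moduli and $\hat C_K$ is the matrix of intersection numbers of one two-form and two three-forms on $\hat Y_4$. By the hard Lefschetz theorem $\im z^K\hat C_K$ is invertible, so all eigenvalues of $\re f$ diverge. In \cite{GG2} the three-form periods of toric hypersurfaces were reduced to periods of Riemann surfaces, with \eqref{GGlaw} as the boundary condition.

In Hodge theory, the full rank in \eqref{GGlaw} says that the limit of $H^3(Y_4)$ is of Hodge-Tate type, which is Deligne's notion of a maximal degeneration \cite{Deligne}. For hyperk\"ahler manifolds, maximal unipotency on $H^2$ implies this property in all degrees \cite{Soldatenkov}. Boundaries of fourfold moduli spaces have been classified through $H^4$ \cite{GLV}. We know of no earlier work that decides whether a large complex structure point of a Calabi-Yau fourfold must be of Hodge-Tate type on $H^3$.

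We show that it need not be, and we extend \eqref{GGlaw} to points that mirror symmetry with a geometric mirror cannot reach. Let $\nu$ be the rank of the slope of $f_{lm}$, so that \eqref{GGlaw} is the case $\nu=h^{2,1}$. For hypersurfaces built from a cubic curve and a toric threefold we construct a cone of large complex structure points. At each of them we compute $\nu$ from the Newton polytope and identify the finite part of $f_{lm}$. A smooth fourfold with $h^{2,1}=4$ has points with $\nu=4$ and with $\nu=0$. A second one, with $h^{2,1}=20$, has points with $\nu=0$, $10$ and $20$. In both cases we obtain $f_{lm}$ in closed form. This does not contradict the derivation in \cite{GG}, which starts from a mirror pair. It shows that the existence of a mirror is an additional hypothesis, and that it can fail already in dimension four.

Two ideas come from earlier work. Schimannek \cite{Schimannek} found, for genus one fibered threefolds, that a second cusp of the fiber moduli space gives further large volume points, which he interpreted as Jacobian fibrations with a torsion B-field. Our limits use the same cusp. The evaluation of a period over the positive real locus as a tropical volume is in the spirit of \cite{AGIS}.

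In section \ref{sec:general} we collect the asymptotic Hodge theory that we need and derive the constraint imposed by a mirror. In section \ref{sec:nodal} we construct the new points and compute their three-form couplings. The two explicit fourfolds are treated in section \ref{sec:examples}. Appendix \ref{app:poly} contains their polytope data and appendix \ref{app:disc} a discriminant computation.

\section{On three-form periods near the boundary of moduli space}\label{sec:general}

This section fixes our definitions. Subsections \ref{sec:lcs} and \ref{sec:limit} restate standard results \cite{Schmid,CK,CKS} in the notation of \cite{GG}. In subsection \ref{sec:mirror} we explain why a mirror forces the slope to have full rank.

\subsection{Some basic properties of large complex structure points}\label{sec:lcs}

Let $Y_4$ be a smooth projective fourfold with trivial canonical bundle and $h^{1,0}=h^{2,0}=h^{3,0}=0$. We write $r=h^{3,1}$ and $g=h^{2,1}$. Consider an algebraic family of such fourfolds which is smooth over $0<|q_K|<\epsilon$, $K=1,\dots,r$. After replacing the $q_K$ by suitable roots, all monodromies are unipotent. We denote their logarithms by $N_K$ and set
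\begin{equation}
z^K=\frac{\log q_K}{2\pi i}\ ,\qquad N(a)=a^KN_K\ .
\end{equation}
A vector $a$ is called positive if all $a^K>0$. The $N_K$ vanish on $H^2$ and $H^6$, which are of pure type $(1,1)$ and $(3,3)$.

The limiting mixed Hodge structure gives a splitting $H^4(Y_4,\C)=\bigoplus I^{p,q}$ and a real weight filtration $W_k=\bigoplus_{p+q\le k}I^{p,q}$. We use the following facts.
\begin{enumerate}
\item[(H1)] $N_KI^{p,q}\subset I^{p-1,q-1}$, $\dim I^{p,q}=\dim I^{q,p}$, and $\sum_q\dim I^{p,q}=h^{p,4-p}$. Complex conjugation maps $I^{p,q}$ to $I^{q,p}$ modulo $W_{p+q-2}$.
\item[(H2)] The intersection form $\langle\ ,\ \rangle$ pairs $I^{p,q}$ perfectly with $I^{4-p,4-q}$ and trivially with the other summands. The $N_K$ are skew for this form.
\item[(H3)] For positive $a$, the map $N(a)^k:\Gr^W_{4+k}\to\Gr^W_{4-k}$ is an isomorphism, and $\ker N(a)\cap\operatorname{im}N(a)^k\subset W_{4-k}$.
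\item[(H4)] The $(4,0)$-form can be normalized as $\tilde\Omega=e^{z^KN_K}\big(\Omega_0+O(q)\big)$, with $O(q)$ holomorphic. The vector $\Omega_0$ spans $I^{4,d}$ for some $0\le d\le4$.
\end{enumerate}

We call $q=0$ a \emph{large complex structure point} if
\begin{equation}\label{lcs}
d=4\qquad\text{and}\qquad N_1\Omega_0,\dots,N_r\Omega_0\ \text{ are linearly independent.}
\end{equation}
This gives the usual conditions of maximal unipotency \cite{Morrison}. Indeed, by (H1) the $N_K\Omega_0$ span $I^{3,3}$ and all other $I^{3,q}$ vanish. Then (H1) and (H2) leave only the spaces $I^{p,p}$, so the limit on $H^4$ is of Hodge-Tate type. In particular
\begin{equation}
\dim W_0=\dim W_1=1\ ,\qquad \dim W_2=1+r\ ,
\end{equation}
and the maps $N_K:W_2/W_0\to W_0$ are linearly independent. Thus there is one holomorphic period and there are $r$ logarithmic ones, whose ratios to it are $z^K$ plus holomorphic terms. Also, the derivatives of $\tilde\Omega$ span $H^{3,1}$ near $q=0$, so the $q_K$ are coordinates on the full moduli space. Condition \eqref{lcs} is unchanged when the $q_K$ are replaced by roots.

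\subsection{The limit of the three-form couplings}\label{sec:limit}

Fix a rational K\"ahler class $J$. Since $H^1$ and $H^{3,0}$ vanish, the symplectic form $\int J\wedge\cdot\wedge\cdot$ polarizes $H^3=H^{2,1}\oplus H^{1,2}$, and this variation is that of a family of abelian varieties. The image $V$ of $N(a)$ on $H^3$ is the same for all positive $a$. It is isotropic, and each $N_K$ kills $V^\perp$ and has image in $V$. We define
\begin{equation}
\nu=\dim V\ ,\qquad 0\le\nu\le g\ .
\end{equation}

Choose a rational symplectic basis $(\alpha_l,\beta^l)$ such that $\beta^1,\dots,\beta^\nu$ span $V$. As in \cite{GG}, write the $(2,1)$-forms as $\alpha_l+if_{lm}\beta^m$. With the right overall sign of the $\beta^m$, the matrix $f$ is symmetric and $\re f>0$. Define $\hat C_K$ by $N_K\alpha_l=\hat C_{Kl}{}^m\beta^m$. The nilpotent orbit theorem gives
\begin{equation}\label{law}
f=-iz^K\hat C_K+f^{(0)}+O(q)\ ,\qquad
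\hat C_K=\begin{pmatrix}c_K&0\\0&0\end{pmatrix},\qquad
f^{(0)}=\begin{pmatrix}*&*\\ *&f_A\end{pmatrix}.
\end{equation}
The blocks $c_K$ have size $\nu$, and $a^Kc_K$ is positive definite for positive $a$. The matrix $if_A$ is the period matrix of an abelian variety $A$ of dimension $g-\nu$, determined up to isogeny by $\Gr^W_3H^3$. The limit on $H^3$ is of Hodge-Tate type exactly when $A=0$.

For $\nu=g$, the leading term of \eqref{law} has the form \eqref{GGlaw}. In this case the condition $\beta^l\wedge\beta^m=0$, which is imposed in \cite{GG}, holds automatically. To see this, note that $N=N(a)$ is a derivation of the cohomology ring with $N^2=0$ on $H^3$ and $N=0$ on $H^6$. Hence $Nx\wedge Ny=N(x\wedge Ny)=0$ for $x,y\in H^3$.

\subsection{The constraint from mirror symmetry}\label{sec:mirror}

Let $F$ be the limiting Hodge filtration. We say that a compact K\"ahler Calabi-Yau fourfold $\hat Y_4$ is a \emph{mirror of the point} $q=0$ if there are isomorphisms
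\begin{equation}\label{mirror}
H^{p,q}(\hat Y_4)\cong\Gr_F^{4-p}H^{4-p+q}(Y_4)
\end{equation}
which turn the product with some K\"ahler class $\hat J$ into $N(a)$, with $a$ positive. This is the leading-order content of mirror symmetry on the full cohomology. For $(p,q)=(2,1)$ it identifies $\hat C_K$ with intersection numbers, as in \cite{GG}. We also allow $\hat Y_4$ to be an effective Gorenstein orbifold, and then use Chen-Ruan cohomology \cite{CR} on the left.

The map $N(a):\Gr_F^2H^3\to\Gr_F^1H^3$ has rank $\nu$. Under \eqref{mirror} it becomes $\hat J:H^{2,1}\to H^{3,2}$. If $\hat Y_4$ is smooth, hard Lefschetz gives $\nu=g$.

If $\hat Y_4$ is an orbifold, its twisted sectors are surfaces, curves or points. The ages of a curve sector and of its inverse are positive integers with sum $3$, so one of them has age $1$. The unit of that sector lies in $H^{1,1}$ and is annihilated by $\hat J^2$. At a large complex structure point this is impossible, since $N(a)^2:I^{3,3}\to I^{1,1}$ is an isomorphism by (H3). So there are no curve sectors. Points have no odd cohomology, and a surface sector has age $1$ and contributes its own Lefschetz isomorphism $H^{1,0}\to H^{2,1}$. Hence $\hat J:H^{2,1}\to H^{3,2}$ is again an isomorphism.

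\begin{result}\label{res:mirror}
A large complex structure point with $\nu<h^{2,1}$ has no mirror Calabi-Yau manifold and no mirror Calabi-Yau orbifold.
\end{result}

\section{Large complex structure points from nodal fibers}\label{sec:nodal}

We now construct points at which $\nu$ can be smaller than $g$. The hypersurfaces and limits are introduced in subsection \ref{sec:setup}. We compute two periods in subsection \ref{sec:periods} and show in subsection \ref{sec:mum} that they suffice to establish \eqref{lcs}. The three-forms are treated in subsection \ref{sec:three}.

\subsection{The hypersurfaces and their limits}\label{sec:setup}

Let $B$ be a smooth projective toric threefold, with primitive ray generators $v_1,\dots,v_n\in\Z^3$ and toric divisors $D_i$. Choose lifts $m_i=(w_i,v_i)\in\Z^2\oplus\Z^3$, and consider on $(\C^*)^5$ the Laurent polynomial
\begin{equation}\label{P}
P=(1-\delta)P_0-1+\delta\sum_{i=1}^nb_i\,x^{m_i}\ ,\qquad
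P_0=\frac13\Big(x_1+x_2+\frac1{x_1x_2}\Big)\ .
\end{equation}
We denote the three exponents of $P_0$ by $\mu_1,\mu_2,\mu_3$, the Newton polytope of $P$ by $\Delta$, and its polar by $\Delta^\circ$. The polynomial is called nondegenerate if its restriction to every face of $\Delta$, including $\Delta$ itself, defines a smooth hypersurface in the torus. We consider the class of data for which
\begin{enumerate}
\item[(i)] $\Delta$ is reflexive and its only lattice points are $0$, the $\mu_a$ and the $m_i$;
\item[(ii)] for nondegenerate $P$, Batyrev's construction \cite{Batyrev} compactifies $\{P=0\}$ to a smooth projective Calabi-Yau fourfold $Y_4$ with $h^{3,1}=n-2$.
\end{enumerate}
The holomorphic four-form is $\Omega=d\log x_1\wedge\dots\wedge d\log x_5/dP$.

A generic polynomial with Newton polytope $\Delta$ can be scaled to the form \eqref{P}. Rescaling $x_3,x_4,x_5$ removes three of the $b_i$, which leaves $r=n-2$ parameters. Along a curve
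\begin{equation}\label{curve}
\delta=s^{\kappa}\ ,\qquad b_i=s^{\lambda_i}\ ,\qquad s\to0\ ,
\end{equation}
the invariant data are $\kappa$ and the class $\lambda=\sum\lambda_iD_i$. We are interested in the open cone
\begin{equation}
\mathcal K=\{(\kappa,\lambda):\ \kappa>0,\ \lambda\ \text{a K\"ahler class on }B\}\subset\R\oplus H^2(B,\R)\ .
\end{equation}
In these limits the cubic in $x_1,x_2$ tends to the curve $P_0=1$, which is irreducible and has one node, at $(1,1)$. At the familiar toric limit points it would instead break into a triangle.

An \emph{admissible chart} is a parametrization of $\delta$ and the $b_i$ by non-constant monomials in $q_1,\dots,q_r$, with non-negative exponents, that has two properties. First, $P$ is nondegenerate on a small punctured polydisc. Second, the curves $q_K=s^{a^K}$ define a linear isomorphism $a\mapsto(\kappa(a),\lambda(a))$ which maps positive vectors into $\mathcal K$.

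Outside finitely many hyperplanes, every point of $\mathcal K$ is the image of a positive vector in some admissible chart. To see this, recall that the degenerate polynomials lie in the zero set of a non-zero Laurent polynomial $\mathcal E$ in the $r$ parameters \cite{GKZ}. Outside finitely many hyperplanes, a single monomial of $\mathcal E$ has lowest order along \eqref{curve}. Take a small rational simplicial cone around the given point, on whose closure the same monomial dominates. Each generator $\lambda$ is ample, so it has a representative with all $\lambda_i>0$. Integral multiples of the generators then define the monomials. In this chart $\mathcal E$ is a monomial times a function that does not vanish at $q=0$.

\subsection{Two periods}\label{sec:periods}

Fix an admissible chart and take all $q_K$ real, positive and small. This region is contractible, so a continuous family of cycles over it defines a flat class. All asymptotics are taken along $q_K=s^{a^K}$ with positive integers $a^K$.

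\paragraph{The real sphere.}
On $\R_{>0}^5$ the function $P$ is strictly convex and proper in the coordinates $\log x_1,\dots,\log x_5$. It is negative at $x=(1,\dots,1)$, because the $b_i$ are small. Hence $\Gamma=\{P=0\}\cap\R^5_{>0}$ is a four-sphere. Define
\begin{equation}
\Phi_s(u)=\frac{\vol\{P\le\delta u\}}{\delta\,|\log s|^3}\ ,\qquad u>-1\ ,
\end{equation}
where the volume is taken in logarithmic coordinates. With a suitable orientation, the coarea formula gives $\int_\Gamma\Omega=|\log s|^3\,\Phi_s'(0)$.

Substitute $\log x_{1,2}=\sqrt\delta\,\eta_{1,2}$ and $\log(x_3,x_4,x_5)=|\log s|\,\xi$. The Jacobian cancels the denominator of $\Phi_s$, and the inequality $P\le\delta u$ becomes
\begin{equation}\label{ineq}
\frac{1-\delta}{\delta}(P_0-1)+\sum_i s^{\lambda_i-v_i\cdot\xi}\,e^{\sqrt\delta\,w_i\cdot\eta}\le1+u\ .
\end{equation}
All terms on the left are non-negative. The first one confines $\eta$ to a bounded set and tends to $\frac13(\eta_1^2+\eta_1\eta_2+\eta_2^2)$. The sum confines $\xi$ to a bounded set. It tends to $0$ in the interior of the polytope $\{v_i\cdot\xi\le\lambda_i\}$ and to $\infty$ outside it. This polytope has volume $\frac16\int_B\lambda^3$, and the limiting ellipse in the $\eta$-plane has area $2\sqrt3\,\pi(1+u)$. Dominated convergence gives
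\begin{equation}
\Phi_s(u)\longrightarrow\frac{\pi}{\sqrt3}\,(1+u)\int_B\lambda^3\ .
\end{equation}
Since $P$ is convex, $\Phi_s^{1/5}$ is concave by the Brunn-Minkowski inequality. If concave functions converge pointwise to a differentiable function, their derivatives converge as well. We conclude that
\begin{equation}\label{per1}
\int_\Gamma\Omega\ \sim\ \frac{\pi}{\sqrt3}\,|\log s|^3\int_B\lambda(a)^3\ .
\end{equation}

\paragraph{The cycle through the node.}
Let $x'=(x_3,x_4,x_5)$ range over the torus $|x_3|=|x_4|=|x_5|=1$. On any fixed compact subset of $(\C^*)^2$, the function $P(\,\cdot\,,x')$ is a small perturbation of $P_0-1$. It has one nondegenerate critical point near $(1,1)$, with critical value
\begin{equation}
\varepsilon(x')=-\delta\,\big(1+O(\max_i b_i)\big)\ .
\end{equation}
In particular, $\log\varepsilon$ has a continuous branch over the whole torus.

On the irreducible curve $P_0=1$, choose a loop in $(\C^*)^2$ that passes through the node once, entering on one branch and leaving on the other. Away from the node it deforms continuously with the parameters. Near the node, the holomorphic Morse lemma gives coordinates with $P=\varepsilon+\zeta_1\zeta_2$. There we join the two ends by a path on which $\log\zeta_1$ varies linearly, using the chosen branch of $\log\varepsilon$. This gives a loop on each curve $P(\,\cdot\,,x')=0$, and together these loops form a four-cycle $\Gamma'$.

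Near the node, $d\log x_1\wedge d\log x_2/dP=\varrho\,d\zeta_1/\zeta_1$ for a holomorphic function $\varrho$. As $q\to0$, the value $\varrho(0)$ tends to a non-zero constant, uniformly in $x'$. The integral over the loop is therefore $\pm\varrho(0)\log\varepsilon+O(1)$. Integrating over $x'$ we obtain
\begin{equation}\label{per2}
\int_{\Gamma'}\Omega\ \sim\ c\,\kappa(a)\log s\ ,
\end{equation}
with a constant $c\neq0$ that does not depend on $a$.

\subsection{The monodromy on four-forms}\label{sec:mum}

We identify $\Gamma$ and $\Gamma'$ with their Poincar\'e duals. The forms $\Omega$ and $\tilde\Omega$ have no zeros on the punctured polydisc, and their ratio is meromorphic at $q=0$ by regularity of the Gauss-Manin connection. After absorbing a unit in $\tilde\Omega$, we thus have $\Omega=q^{e}\,\tilde\Omega$ for some $e\in\Z^r$. By (H4),
\begin{equation}\label{expand}
\int_\Gamma\Omega=s^{e\cdot a}\sum_k\frac1{k!}\Big(-\frac{\log s}{2\pi i}\Big)^k\big\langle N(a)^k\Gamma,\ \Omega_0+O(s)\big\rangle\ .
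\end{equation}

We first show that $d\ge3$ and $e=0$. Let $k$ be the largest integer with $\gamma=N(a)^k\Gamma\ne0$. Comparing \eqref{expand} with \eqref{per1} shows that $k\ge3$. By (H3), $\gamma$ is then a non-zero real vector in $W_1$. The only non-zero space $I^{0,q}$ is $I^{0,4-d}$. So $W_1\neq0$ requires either $d=4$ and $W_1=I^{0,0}$, or $d=3$ and $W_1=I^{0,1}\oplus\overline{I^{0,1}}$. In both cases a non-zero real vector has a non-zero component in $I^{0,4-d}$. Hence $\langle\gamma,\Omega_0\rangle\ne0$ by (H2).

The leading term of \eqref{expand} is therefore a non-zero multiple of $s^{e\cdot a}(\log s)^k$. Now \eqref{per1} gives $k=3$ and $e\cdot a=0$. This holds for all positive integral $a$, so $e=0$.

We can now read off the coefficients in \eqref{per1} and \eqref{per2}. There are non-zero constants $c_1,c_2$ such that
\begin{equation}\label{polys}
\langle\Gamma,N(a)^3\Omega_0\rangle=c_1\int_B\lambda(a)^3\ ,\qquad
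\langle\Gamma',N(a)\Omega_0\rangle=c_2\,\kappa(a)\ .
\end{equation}
Both sides are polynomials in $a$, so these identities hold on all of $\C^r$.

Suppose that $N(a')\Omega_0=0$ for some $a'\in\C^r$. The second identity gives $\kappa(a')=0$. Since the $N_K$ commute, differentiating the first identity in the direction $a'$ gives
\begin{equation}
\int_B\lambda(a')\,\lambda(a)^2=0\qquad\text{for all }a\ .
\end{equation}
Products of divisors span $H^4(B)$, so $\lambda(a')=0$ by Poincar\'e duality. Hence $a'=0$.

The $r$ vectors $N_K\Omega_0\in I^{3,d-1}$ are therefore independent. As $r=h^{3,1}$, all other spaces $I^{3,q}$ vanish. If $d$ were $3$, we would have $\dim I^{3,4}=\dim I^{4,3}=1$, a contradiction. So $d=4$, and \eqref{lcs} holds.

\begin{result}\label{res:lcs}
For every fourfold satisfying (i) and (ii), the origin of every admissible chart is a large complex structure point of its full moduli space.
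\end{result}

\subsection{The three-form couplings}\label{sec:three}

For a two-dimensional face $\theta$ of $\Delta$, let $R_\theta$ be the smooth compact curve defined by the monomials of $P$ on $\theta$. Write $\theta^\circ$ for the dual face, and $\ell^*$ for the number of lattice points in the relative interior of a polytope. Each interior point of $\theta^\circ$ gives a toric divisor of $Y_4$ that maps to $R_\theta$. Pulling back one-forms to these divisors and applying the Gysin map gives an isomorphism \cite[section 3.1]{GG2}, see also \cite{Mavlyutov},
\begin{equation}\label{gysin}
H^3(Y_4)\cong\bigoplus_\theta H^1(R_\theta)^{\oplus\,\ell^*(\theta^\circ)}\ .
\end{equation}
It shifts Hodge types by $(1,1)$. It is defined over the whole family and so commutes with monodromy.

Along \eqref{curve}, the coefficients of $P$ on the boundary of $\Delta$ vanish to the orders
\begin{equation}\label{heights}
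\varphi(\mu_a)=0\ ,\qquad\varphi(m_i)=\kappa+\lambda_i\ .
\end{equation}
The $\mu_a$ are affinely independent, so every affine relation among the lattice points of $\theta$ involves some $m_i$. The heights \eqref{heights} thus violate every minimal such relation, unless $(\kappa,\lambda)$ lies on one of finitely many hyperplanes. We exclude these hyperplanes. The lower convex hull of the heights then defines a triangulation $\mathcal T_\theta$ of $\theta$, and all lattice points other than its vertices are lifted strictly above the hull.

We use the standard toric model of such a degeneration, see for example \cite{Dokchitser}. After a base change, $R_\theta$ tends to a nodal curve with one component $R_\sigma$ for each triangle $\sigma\in\mathcal T_\theta$. This component is defined by the three monomials at the vertices of $\sigma$, and it is smooth of genus $\ell^*(\sigma)$. The abelian part of the limiting Jacobian is the product of the $\operatorname{Jac}(R_\sigma)$. A trinomial curve is an abelian cover of a line branched over at most three points. It is therefore a quotient of a Fermat curve, and its Jacobian has complex multiplication. Combining this with \eqref{gysin} determines $\nu$ and $A$ in \eqref{law}.

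\begin{result}\label{res:rank}
At the points of Result \ref{res:lcs}, take any positive $a$ outside these hyperplanes. Then
\begin{equation}\label{rank}
\nu=h^{2,1}-\sum_\theta\ell^*(\theta^\circ)\sum_{\sigma\in\mathcal T_\theta}\ell^*(\sigma)\ ,
\end{equation}
and $A$ is isogenous to $\prod_\theta\prod_{\sigma\in\mathcal T_\theta}\operatorname{Jac}(R_\sigma)^{\ell^*(\theta^\circ)}$. In particular, $A$ has complex multiplication. The slope of $f$ has full rank if and only if no triangle $\sigma$ in a face with $\ell^*(\theta^\circ)>0$ contains a lattice point in its interior.
\end{result}

The usual toric limit points come from triangulations that use all lattice points of the two-dimensional faces \cite{HLY}. The same argument gives $\nu=h^{2,1}$ there, in agreement with \cite{GG}. At our points, the triangulation is decided by a competition between $\kappa$ and $\lambda$, and lattice points can be left out.

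\section{Applications to explicit fourfolds}\label{sec:examples}

It remains to show that $\nu<h^{2,1}$ occurs on smooth fourfolds. We give two examples, for which $f_{lm}$ can be computed exactly, and then comment on their effective actions. Both examples contain the exponents
\begin{equation}\label{mi}
\begin{aligned}
m_1&=(0,0,1,0,0)\ ,& m_2&=(0,0,0,1,0)\ ,\\
m_3&=(0,0,0,0,1)\ ,& m_4&=(1,1,3,0,-1)\ ,
\end{aligned}
\end{equation}
which obey $\mu_3+m_3+m_4=3m_1$.

\subsection{A fourfold whose three-forms do not degenerate}\label{sec:ex1}

Add $m_5=(0,0,-1,-1,0)$. The threefold $B$ is then a $\PP^2$-bundle over $\PP^1$, with primitive relations $v_3+v_4=3v_1$ and $v_1+v_2+v_5=0$. The polynomial is
\begin{equation}\label{ex1}
P=(1-\delta)P_0-1+\delta\Big(x_3+x_4+x_5+y_1\frac{x_1x_2x_3^3}{x_5}+\frac{y_2}{x_3x_4}\Big)\ ,
\end{equation}
where $y_1=b_3b_4/b_1^3$ and $y_2=b_1b_2b_5$. The cone $\mathcal K$ consists of the limits in which $\delta$, $y_1$ and $y_2$ all vanish to positive order. In appendix \ref{app:poly} we verify (i) and (ii), and show that $Y_4$ has holonomy $SU(4)$ and
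\begin{equation}
h^{3,1}=3\ ,\qquad h^{2,1}=4\ .
\end{equation}

The only face contributing to \eqref{gysin} is the triangle $\theta$ with vertices $\mu_3,m_3,m_4$. It has the single interior point $m_1$, and $\ell^*(\theta^\circ)=4$. In suitable torus coordinates, $R_\theta$ is the elliptic curve
\begin{equation}\label{psi}
u_1+u_2+\frac1{u_1u_2}+\psi=0\ ,\qquad\psi^3=\frac{3\delta}{(1-\delta)\,y_1}\ .
\end{equation}
The substitution $x=-u_1u_2$, $y=u_1^2u_2$ brings it to the form $y^2-\psi xy+y=x^3$, from which one reads off the $j$-invariant.

Let $(\alpha,\beta)$ be a symplectic basis of $H^1(R_\theta,\Z)$ such that $\alpha+\tau\beta$ is holomorphic and $\im\tau>0$. We now take $(\alpha_l,\beta^l)$, $l=1,\dots,4$, to be its images under the four Gysin maps. This gives the exact expression
\begin{equation}\label{exact}
f_{lm}=-i\tau\,\delta_{lm}\ ,\qquad j(\tau)=-\frac{\psi^3(\psi^3+24)^3}{\psi^3+27}\ .
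\end{equation}
We have $\re f>0$. The projection formula and $\beta\wedge\beta=0$ give $\beta^l\wedge\beta^m=0$. So this basis satisfies the standing assumptions of \cite{GG}.

Consider the chart
\begin{equation}\label{chart}
\delta=q_1q_2\ ,\qquad y_1=q_2\ ,\qquad y_2=q_3\ .
\end{equation}
It is realized by $b_1=b_2=b_5=q_3^{1/3}$ and $b_3=b_4=(q_2q_3)^{1/2}$. By appendix \ref{app:disc}, $P$ is nondegenerate on a punctured polydisc, so after passing to roots the chart is admissible. Result \ref{res:lcs} shows that $q=0$ is a large complex structure point. On the other hand, $\psi^3=3q_1/(1-q_1q_2)$ tends to zero, and $j=-1536\,q_1(1+O(q))$. The $j$-function has a triple zero at $\tau=e^{2\pi i/3}$. Choosing $(\alpha,\beta)$ so that this is the limit of $\tau$, we arrive at the following.

\begin{result}\label{res:ex}
The smooth Calabi-Yau fourfold \eqref{ex1} has a large complex structure point, $q=0$ in the chart \eqref{chart}, at which
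\begin{equation}\label{const}
f_{lm}=\Big(e^{i\pi/6}+O\big(q_1^{1/3}\big)\Big)\,\delta_{lm}\ .
\end{equation}
The monodromy on $H^3$ is finite and $\nu=0$, so \eqref{GGlaw} with a slope of full rank holds in no basis. The limit is not of Hodge-Tate type, and the point has no mirror Calabi-Yau manifold or orbifold.
\end{result}

The same moduli space also contains points of the kind studied in \cite{GG}. In the part of $\mathcal K$ where $y_1/\delta\to0$ one has $j\sim-\psi^9$. Admissible charts in this region give large complex structure points with $\nu=4$. Along $\delta=s^\kappa$, $y_1=s^{\rho}$, the two regimes combine to
\begin{equation}\label{max}
\re f_{lm}=\Big(\frac3{2\pi}\max(0,\rho-\kappa)\,|\log s|+O(1)\Big)\,\delta_{lm}\ ,
\end{equation}
for $\tau$ in the standard fundamental domain. This agrees with \eqref{rank}, since $m_1$ is a vertex of $\mathcal T_\theta$ exactly when $\rho>\kappa$.

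\subsection{A fourfold with intermediate rank}\label{sec:ex2}

Now add instead $m_5=(1,1,-3,-1,0)$ and $m_6=(0,0,-1,0,0)$ to \eqref{mi}. Then $B$ is a $\PP^1$-bundle over $\PP^1\times\PP^1$, with primitive relations $v_3+v_4=3v_1$, $v_1+v_6=0$ and $v_2+v_5=3v_6$. The polynomial is
\begin{equation}\label{ex2}
P=(1-\delta)P_0-1+\delta\Big(x_3+x_4+x_5+y_1\frac{x_1x_2x_3^3}{x_5}+\frac{y_2}{x_3}+y_2^3y_3\frac{x_1x_2}{x_3^3x_4}\Big)\ ,
\end{equation}
and $\mathcal K$ is given by the vanishing of $\delta,y_1,y_2,y_3$ to positive order. By appendix \ref{app:poly}, this defines a smooth fourfold with holonomy $SU(4)$ and $(h^{3,1},h^{2,1})=(4,20)$.

Two triangles contribute to \eqref{gysin}, with interior points $m_1$ and $m_6$. Each has $\ell^*(\theta^\circ)=10$. The exact coupling is therefore
\begin{equation}
f=-i\operatorname{diag}\big(\tau\,\mathbf 1_{10},\ \tau'\,\mathbf 1_{10}\big)\ ,
\end{equation}
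where $\tau$ is given by \eqref{psi} and \eqref{exact}, and $\tau'$ by the same formulas with $y_3$ in place of $y_1$. The orders of $y_1/\delta$ and $y_3/\delta$ take all four sign combinations on open subcones of $\mathcal K$. By Results \ref{res:lcs} and \ref{res:rank}, this single fourfold has large complex structure points with $\nu=0$, $\nu=10$ and $\nu=20$.

\subsection{Comments on the effective action}

In the Type IIA reduction of \cite{GG}, the three-form scalars have the metric
\begin{equation}
H^{lm}=-\tfrac12\,\big((\re f)^{-1}\big)^{ln}\,\re h_n^m\ ,
\end{equation}
where $h_n^m$ is linear in the complexified K\"ahler moduli. For the fourfold \eqref{ex1} this is $H^{lm}=-\re h_l^m/(2\im\tau)$. At fixed K\"ahler moduli it tends to zero at the points with $\nu=4$. At the point \eqref{chart} it tends to the finite, invertible matrix $-\re h_l^m/\sqrt3$. All eight real three-form axions thus keep finite, non-zero kinetic terms in a limit in which the holomorphic four-form degenerates maximally. The first correction is a fractional power of $q_1$.

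\section{Conclusions}

We have shown that the three-form couplings of a Calabi-Yau fourfold at a large complex structure point carry data that the linear law \eqref{GGlaw} omits: the rank $\nu$ of the slope and an abelian variety $A$ of dimension $h^{2,1}-\nu$. For the hypersurfaces \eqref{P} we constructed a cone of such points and determined both data from the Newton polytope. In two smooth examples we gave the couplings exactly and found vanishing, intermediate and full rank. Maximal unipotency on the middle cohomology therefore implies neither a Hodge-Tate limit nor the existence of a geometric mirror of the limit point. The first implication does hold for Calabi-Yau threefolds, where $H^3$ is the middle cohomology and the other groups are of type $(p,p)$. So four is the lowest dimension in which it can fail.

We have not constructed a substitute for the missing mirror. The results of \cite{Schimannek} suggest a Jacobian fibration with a B-field of order three. If this B-field acts as discrete torsion \cite{VW} along a curve of $\C^3/\Z_3$ singularities, the twisted sectors are valued in a non-trivial local system. They then contribute three-forms but no blow-up modulus, which evades the argument of subsection \ref{sec:mirror} and would account for the power $q_1^{1/3}$. This interpretation is conjectural and was not used above. It also remains open whether $A$ has complex multiplication at every large complex structure point of every Calabi-Yau fourfold.

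\appendix
\section*{Appendices}

\section{Polytopes of the two examples}\label{app:poly}

Here we verify (i) and (ii) for \eqref{ex1} and \eqref{ex2} and compute the Hodge numbers.

\paragraph{Reflexivity and smoothness.}
The origin is an interior point of $\Delta$, and $\Delta^\circ$ consists of the $n\in\R^5$ with $m\cdot n\ge-1$ for all $m\in\Delta$. Use the unimodular coordinates
\begin{equation}
j=n_3+1\ ,\quad k=1-n_1-n_2\ ,\quad t_1=n_1+1\ ,\quad t_2=n_4+1\ ,\quad t_3=n_5+1\ .
\end{equation}
The inequalities become
\begin{equation}\label{tower}
k\ge0\ ,\qquad 0\le t_1\le3-k\ ,\qquad0\le t_2\le L\ ,\qquad0\le t_3\le3j-k\ ,
\end{equation}
with $L=3-j$ for \eqref{ex1} and $L=6-3j-k$ for \eqref{ex2}. The projection to the $(j,k)$-plane is a lattice polygon. Its vertices are $(0,0),(1,3),(3,3),(3,0)$ in the first case and $(0,0),(1,3),(2,0)$ in the second. The polytope $\Delta^\circ$ arises from it by erecting three intervals whose lengths are non-negative integral affine functions. So $\Delta^\circ$ is a lattice polytope and $\Delta$ is reflexive.

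Every lattice polygon has a regular unimodular triangulation. By the chimney lemma \cite{HPPS}, this property is preserved when an interval of non-negative integral affine length is erected over a lattice polytope. Hence $\Delta^\circ$ has such a triangulation. Restrict it to the boundary and take cones from the origin. The facets have lattice distance one from the origin, so the cones are unimodular. Adding a large constant to the heights on the boundary gives a strictly convex support function. We obtain a smooth projective toric fivefold, in which every nondegenerate $P$ defines a smooth Calabi-Yau hypersurface with $h^{1,0}=h^{2,0}=h^{3,0}=0$ \cite{Batyrev}.

\paragraph{Lattice points of $\Delta$.}
Every $p\in\Delta$ is a convex combination of $\mu_3$ and the three pairs $(\mu_1,\mu_2)$, $(m_2,m_5)$, $(m_3,m_4)$. The differences of the weights within these pairs are $p_1-p_2$, $p_4$ and $p_5$. If $p$ is a lattice point other than these six points, all three differences vanish. Then $(p_1,p_3)$ lies in the convex hull of
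\begin{equation}
(-1,0)\ ,\qquad(\tfrac12,0)\ ,\qquad(\tfrac12,\tfrac32)\ ,
\end{equation}
together with $(0,-\frac12)$ for \eqref{ex1} or $(\frac12,-\frac32)$ for \eqref{ex2}. The lattice points of this polygon are $(-1,0)$, $(0,0)$ and $(0,1)$, and in the second case also $(0,-1)$. They correspond to $\mu_3$, $0$, $m_1$ and $m_6$. This proves (i). The total number $\ell(\Delta)$ of lattice points is $9$ and $10$, respectively.

\paragraph{Hodge numbers.}
The face of $\Delta^\circ$ on which $m_1$ takes the value $-1$ is $j=k=t_3=0$. It is a rectangle of size $3\times3$ for \eqref{ex1} and $3\times6$ for \eqref{ex2}, with $4$ and $10$ interior points. Its dual is the triangle with vertices $\mu_3,m_3,m_4$, which has $m_1$ in its interior. For \eqref{ex2}, the point $m_6$ similarly lies inside the triangle $\mu_3,m_2,m_5$, dual to the $3\times6$ rectangle $j=2$, $k=t_2=0$. All other non-zero lattice points of $\Delta$ are vertices. The formulas \cite{Batyrev,KLRY}
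\begin{align}
h^{3,1}&=\ell(\Delta)-6-\sum_{\dim\Theta=4}\ell^*(\Theta)+\sum_{\dim\Theta=3}\ell^*(\Theta)\,\ell^*(\Theta^\circ)\ ,\\
h^{2,1}&=\sum_{\dim\theta=2}\ell^*(\theta)\,\ell^*(\theta^\circ)\ ,
\end{align}
with sums over faces of $\Delta$, give $(h^{3,1},h^{2,1})=(3,4)$ and $(4,20)$. In both cases $h^{3,1}=n-2$, which proves (ii).

Finally, $\chi(\mathcal O_{Y_4})=2$. The Beauville-Bogomolov decomposition then leaves two possibilities: $Y_4$ has holonomy $SU(4)$, or it is a free quotient of $K3\times K3$. The second is excluded by $h^{2,1}\ne0$.

\section{The discriminant near the new point}\label{app:disc}

In this appendix we show that \eqref{ex1} is nondegenerate for all small non-zero $q_K$ in the chart \eqref{chart}.

The restriction of $P$ to a face is degenerate exactly if, at some point of the torus, the values of its monomials are the coefficients of an affine relation among their exponents. The general affine relation among $\mu_1,\mu_2,\mu_3,m_1,\dots,m_5,0$ has the coefficients
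\begin{equation}
\tfrac13\big(X,\,X,\,Z,\,E,\,U,\,S,\,S,\,U,\,-3X-3U\big)\ ,\qquad Z=X+S\ ,\quad E=U-3S\ .
\end{equation}

On a proper face we need $X+U=0$. If $X\neq0$, then $Z$ and $E$ cannot both vanish. The face would then contain $\mu_1,\mu_2,\mu_3$ or $m_1,m_2,m_5$, and hence the origin. So $X=U=0$ and the face is $\theta$. It is degenerate only for $\psi^3=-27$, which does not occur near $q=0$.

For $\Delta$ itself, degeneracy means that there is a solution of
\begin{equation}\label{horn}
X=1-U\ ,\qquad X^2Z=(1-\delta)^3\ ,\qquad U^2E=27\,\delta^3q_3\ ,\qquad E^3=\psi^3S^2Z
\end{equation}
with all variables non-zero. If such points accumulated at $q=0$, there would be a solution in Puiseux series with $\ord q_K>0$ for all $K$. Put $\kappa=\ord\delta$ and $a_1=\ord q_1$, so that $0<a_1<\kappa$. The last two equations give
\begin{equation}\label{ords}
2\ord U+\ord E>3\kappa\ ,\qquad 3\ord E=a_1+2\ord S+\ord Z\ .
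\end{equation}
We distinguish three cases.

If $\ord U<0$, then $\ord X<0$ and so $\ord Z>0$. Thus $S\sim U$ and $E\sim-2U$, which contradicts the inequality in \eqref{ords}.

If $\ord U=0$, then $\ord E>3\kappa$, and hence $\ord S=0$. The equality in \eqref{ords} gives $\ord Z>0$. Since $\ord X\ge0$, this contradicts $X^2Z=(1-\delta)^3$.

If $\ord U>0$, then $\ord Z=0$, and the first two equations in \eqref{horn} give
\begin{equation}
S=3U-3\delta+\dots\ ,\qquad E=-8U+9\delta+\dots\ ,
\end{equation}
up to terms of degree at least two in $U$ and $\delta$. For $\ord U<\kappa$ we get $\ord E=\ord U$, which violates the inequality in \eqref{ords}. For $\ord U\ge\kappa$, the smaller of $\ord S$ and $\ord E$ equals $\kappa$, because the two linear forms are independent. Since $a_1<\kappa\le\ord S$, the equality in \eqref{ords} gives $\ord E<\ord S$. Hence $\ord E=\kappa<\ord S$, which forces $\ord U=\kappa$. This again violates the inequality.

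So \eqref{horn} has no solution near $q=0$, as claimed.

\end{document}
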